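\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\LocSrc{\mathsf{LocSrc}}
\def\bfM{\boldsymbol{M}}
\def\bfJ{\boldsymbol{J}}
\def\g{\boldsymbol{g}}
\def\h{\boldsymbol{h}}
\def\j{\boldsymbol{j}}
\def\PS{\mathfrak{PS}}
\def\PA{\mathfrak{PA}}
\def\QA{\mathfrak{QA}}
\def\FF{\mathfrak{F}}
\def\Sol{\mathfrak{Sol}}
\def\KG{\mathrm{KG}}
\def\E{\mathrm{E}}
\def\vol{\mathrm{vol}}
\def\rce{\mathrm{rce}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
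\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Global gauge transformations of Klein--Gordon fields\\ with external sources\\
{\Large An elementary proof of the Fewster--Schenkel classification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fewster and Schenkel determined all endomorphisms of three functors describing a multiplet of Klein--Gordon fields with external sources: the presymplectic vector space functor, the Poisson algebra functor and the quantum algebra functor. We give one short proof for all three. Since every smooth configuration solves the field equation for some source, an endomorphism yields a natural family of linear functionals on test functions that annihilate the range of the Klein--Gordon operator. An explicit Kerr--Schild change of the metric shows that these functionals annihilate all divergences, so they are multiples of the integral. No continuity is assumed. The argument uses neither the relative Cauchy evolution, nor the classification for the homogeneous field, nor Meisters' automatic continuity theorem. Short proofs of the composition property and of dynamical locality are included.
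\end{abstract}
\paragraph*{Keywords:} locally covariant quantum field theory, external sources, global gauge group, Kerr--Schild metrics, dynamical locality
\paragraph*{MSC 2020:} 81T20, 81T05

\section{Introduction}\label{sec:intro}
A locally covariant theory is a functor from a category of spacetimes to a category of physical systems \cite{BFV03}. Its automorphisms play the role of global gauge transformations \cite{Few13}, and computing them is a way to test whether a proposed functor describes the intended model.

Fewster and Schenkel \cite{FS15} carried out this test for $p$ real scalar fields obeying
\begin{equation}\label{eqn:field}
\square\phi+m^2\phi+\bfJ=0~,
\end{equation}
where the source $\bfJ$ belongs to the background. They considered the presymplectic vector space functor $\PS_p$ of \cite{BDS14} and introduced improved Poisson and quantum algebra functors $\PA_p$ and $\QA_p$. Their main result \cite[Theorems 4.6, 6.16 and 7.14]{FS15} is that every endomorphism of these functors is an automorphism, with
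\begin{equation}\label{eqn:groups}
\Aut(\PS_p)\simeq\bbZ_2\times G~,\qquad \Aut(\PA_p)\simeq\Aut(\QA_p)\simeq G~,\qquad
G:=\begin{cases}\{0\}&\text{for }m\neq0~,\\ \bbR^p&\text{for }m=0~.\end{cases}
\end{equation}
Here $G$ acts by constant shifts of the field. The factor $\bbZ_2$ is not a symmetry of \eqref{eqn:field}, which was one of their reasons for replacing $\PS_p$.

The proof in \cite{FS15} has four ingredients. The time-slice axiom and a deformation of Cauchy surfaces \cite{FNW81,FV12a} reduce the problem to Minkowski spacetime. The relative Cauchy evolution is computed and differentiated, which for metric perturbations requires energy estimates. For $\PS_p$, the classification for the homogeneous multiplet \cite[Theorem 5.2]{Few13} is then invoked. Finally, as endomorphisms are not assumed to be continuous, a remaining linear functional is identified by Meisters' theorem \cite{Mei71} that translation invariant functionals on test functions are automatically continuous. The result is reviewed in \cite[Section 10.2]{FV15}, and we know of no other proof.

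In this paper we prove \eqref{eqn:groups} without these ingredients, using two observations. The first is that \emph{every} smooth $\phi$ solves \eqref{eqn:field} for exactly one $\bfJ$. If we apply an endomorphism to a smeared field and evaluate the result at $\phi$, we may therefore treat $\phi$ as an arbitrary background, which can be held fixed while the metric changes. After subtracting a multiple of $\phi$, we are left with a natural linear functional that vanishes on the range of $\square+m^2$. The second observation is that replacing $g_{ab}$ by $g_{ab}-\lambda\ell_a\ell_b$, with $\ell$ null and $\lambda\geq0$, preserves global hyperbolicity and changes $\square$ by an explicit divergence. This forces the functional to vanish on all divergences. No derivative with respect to the background is taken, and the three functors are treated together.

Several of the tools are borrowed. The idea of constraining endomorphisms by metric perturbations is due to Fewster \cite{Few13}, and the description of observables as functions on solutions comes from \cite{BDS14,FS15}. Sources were used as an auxiliary device by Hollands and Wald \cite{HW05}. The metrics just mentioned are the generalized Kerr--Schild metrics, whose algebraic properties are classical \cite{KS65,CHS01,HV16}. Our gluing lemma is a local substitute for the wedge connectedness of \cite[Section 2.3]{FV12a}. What we believe to be new is Proposition \ref{propo:rigid} with its proof, and the reduction of \eqref{eqn:groups} to it.

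The paper is organized as follows. Section \ref{sec:prelim} lists the standard facts we need and defines the functors. Sections \ref{sec:functionals} and \ref{sec:aut} contain the proof of \eqref{eqn:groups}. In Sections \ref{sec:comp} and \ref{sec:dynloc} we also prove the two other principal results of \cite{FS15}, on composition and dynamical locality; these are streamlined versions of the original arguments. Section \ref{sec:conclusion} has some closing comments, and Appendix \ref{app:states} checks that the two definitions of $\QA_p$ in \cite{FS15} agree. No result of \cite{FS15} is used in our proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Basics and notations}
We fix $p\geq1$, $m\geq0$ and a dimension $n\geq2$; the last convention is that of \cite{FV12a,Few13} and is discussed in Remark \ref{rem:dim}. A spacetime $\bfM$ is a non-empty $n$-manifold $M$ with finitely many components, equipped with an orientation, a globally hyperbolic metric $\g$ of signature $(+,-,\dots,-)$ and a time-orientation. An object of $\LocSrc_p$ is a pair $(\bfM,\bfJ)$ with $\bfJ\in C^\infty(M,\bbR^p)$. A morphism $f:(\bfM_1,\bfJ_1)\to(\bfM_2,\bfJ_2)$ is an isometric embedding that preserves both orientations, has open causally convex image\footnote{In \cite{FS15} the image $O$ is required to be causally compatible. As $O$ is globally hyperbolic, this is equivalent: a causal curve from $x\in O$ to $y\in O$ meets $O$ exactly where it meets the compact set $J_O^+(x)\cap J_O^-(y)$, so by connectedness it lies in $O$.} and satisfies $f^*\bfJ_2=\bfJ_1$.

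We write $\KG=\square+m^2$, where $\square u=\dv(\mathrm{grad}\,u)$. Integrals are taken over $M$ with respect to $\vol_{\bfM}$, and $J(K)=J^+(K)\cup J^-(K)$. The following textbook facts will be used.
\begin{itemize}
\item[(F1)] \emph{Causal structure} \cite{ONe83,BS05,BGP07}. Global hyperbolicity is equivalent to the existence of a Cauchy surface, i.e.\ a set met exactly once by each inextendible timelike curve. Every point of a spacetime lies on a smooth spacelike Cauchy surface and has arbitrarily small open causally convex neighborhoods. Open causally convex sets are globally hyperbolic. For compact $K$, the sets $J^\pm(K)$ are closed and their intersection is compact.

\item[(F2)] \emph{The wave equation} \cite[Chapter 3]{BGP07}, \cite[Section 3]{Bar15}. The Cauchy problem for $\KG$ with smooth compactly supported data has a smooth solution, and $\KG$ is surjective on $C^\infty(M)$. For $\varphi\in C_0^\infty(M)$ there is a unique solution $\E^\pm\varphi$ of $\KG u=\varphi$ with support in $J^\pm(K)$ for some compact $K$, and its support lies in $J^\pm(\supp\varphi)$. The operator $\E=\E^--\E^+$ is nonzero, formally skew-adjoint, and has kernel $\KG[C_0^\infty(M)]$.

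\item[(F3)] \emph{Top degree cohomology} \cite[Section 5]{BT82}. On a connected oriented manifold with a volume form, a test function has integral zero if and only if it is the divergence of a compactly supported vector field.
\end{itemize}
It is immediate from (F1) that \emph{narrowing the light cones preserves global hyperbolicity}: if $\g'$ is Lorentzian and all $\g'$-timelike vectors are $\g$-timelike, then $\g'$ inherits a time-orientation from $\g$, and every Cauchy surface for $\g$ is one for $\g'$.

\subsection{The functors $\PS_p$, $\PA_p$ and $\QA_p$}
Let $\Sol_p(\bfM,\bfJ)$ be the set of smooth solutions of \eqref{eqn:field}, which is non-empty by (F2). The presymplectic vector space of \cite{BDS14} is
\begin{equation}
\PS_p(\bfM,\bfJ):=\big(C_0^\infty(M,\bbR^p)\oplus\bbR\big)\Big/\Big\{\Big(\KG h,\int\ip{\bfJ}{h}\Big):h\in C_0^\infty(M,\bbR^p)\Big\}~,
\end{equation}
with $\sigma\big([(\varphi,\alpha)],[(\psi,\beta)]\big)=\int\ip{\varphi}{\E\psi}$. Morphisms act by push-forward of test functions. We put $\Phi(\varphi):=[(\varphi,0)]$ and $e:=[(0,1)]$. Elements are evaluated linearly on solutions $\phi$ by
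\begin{equation}
\Phi(\varphi)(\phi)=\int\ip{\varphi}{\phi}~,\qquad e(\phi)=1~.
\end{equation}

Let $S$ be the symmetric algebra of $\PS_p(\bfM,\bfJ)$, regarded as the polynomial ring in a basis $\{v_k\}$, and extend evaluation multiplicatively to $S$. With $\Pi:=\sum_{k,l}\sigma(v_k,v_l)\,\partial_k\otimes\partial_l$, the Poisson bracket on $S$ and the Moyal product on $S\otimes\bbC$ are
\begin{equation}\label{eqn:products}
\{a,b\}=\mathrm{mult}\circ\Pi\,(a\otimes b)~,\qquad a\star b=\mathrm{mult}\circ\exp(\tfrac i2\Pi)\,(a\otimes b)~.
\end{equation}
The Poisson algebra $\PA_p(\bfM,\bfJ)$ is the quotient of $S$ by the elements that vanish on all solutions. The $\ast$-algebra $\QA_p(\bfM,\bfJ)$ is the quotient of $(S\otimes\bbC,\star)$, with complex conjugation as involution, by the two-sided ideal generated by $e-1$. Morphisms of presymplectic spaces, Poisson algebras and $\ast$-algebras are injective structure-preserving maps, and are unital in the last two cases. From now on $\FF$ denotes any of $\PS_p$, $\PA_p$ and $\QA_p$.

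For $\j\in C_0^\infty(M,\bbR^p)$, adding $\E\j$ maps solutions to solutions, and
\begin{equation}\label{eqn:shift}
\Phi(\varphi)(\phi+\E\j)=\Phi(\varphi)(\phi)-\int\ip{\E\varphi}{\j}~.
\end{equation}
We note an elementary consequence.
\begin{itemize}
\item[$(*)$] If $\E\varphi_1,\dots,\E\varphi_k$ are linearly independent on an open set $U$, then the $k$ integrals $\int\ip{\E\varphi_i}{\j}$, and hence the $k$ numbers $\Phi(\varphi_i)(\phi+\E\j)$, can be prescribed freely by choosing $\j\in C_0^\infty(U,\bbR^p)$.
\end{itemize}
Indeed, otherwise a nontrivial linear combination of the $\E\varphi_i$ would annihilate all such $\j$.

\begin{lem}\label{lem:functions}
Let $\{\varphi_i\}$ represent a basis of $C_0^\infty(M,\bbR^p)/\KG[C_0^\infty(M,\bbR^p)]$. The $x_i:=\Phi(\varphi_i)$ are algebraically independent functions on $\Sol_p(\bfM,\bfJ)$. Evaluation identifies $\PS_p(\bfM,\bfJ)$, $\PA_p(\bfM,\bfJ)$ and $\QA_p(\bfM,\bfJ)$ with the spaces of real affine, real polynomial and complex polynomial functions of the $x_i$, respectively. For every morphism $f$,
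\begin{equation}\label{eqn:pullback}
\big(\FF(f)a\big)(\phi)=a(f^*\phi)~.
\end{equation}
\end{lem}
\begin{proof}
The $\E\varphi_i$ are linearly independent by (F2). By $(*)$, any finitely many $x_i$ take arbitrary values on solutions. It follows that the spanning set $\{e\}\cup\{x_i\}$ is a basis of $\PS_p(\bfM,\bfJ)$, and that the kernel of evaluation on $S$ is $(e-1)S$. Since $\sigma(e,\cdot)=0$, we have $e\star a=a\star e=ea$, so the $\star$-ideal generated by $e-1$ is the complexification of this kernel. Formula \eqref{eqn:pullback} holds for $e$ and $\Phi(\varphi)$, hence for all polynomials in them.
\end{proof}
We use this identification throughout, and so write $1$ for $e$. The maps $\PS_p(f)$ are injective, and bijective if the image of $f$ contains a Cauchy surface \cite[Theorems 5.4--5.6]{BDS14}. By the lemma the same holds for $\PA_p(f)$ and $\QA_p(f)$. This time-slice property is needed only to define the relative Cauchy evolution in Section \ref{sec:dynloc}.

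\section{Natural linear functionals}\label{sec:functionals}
In this section objects of $\LocSrc_p$ are written $(\bfM,\phi)$, because the arbitrary function $\phi\in C^\infty(M,\bbR^p)$ will later be a field configuration. We say that two objects \emph{agree on $U$} if $U$ is identified with an open subset of each in such a way that the metrics, orientations, time-orientations and functions coincide on $U$.

\begin{lem}\label{lem:local}
If $(\bfM,\phi)$ and $(\bfM',\phi')$ agree on $U$, then each $x\in U$ has a connected open neighborhood $W\subseteq U$ whose inclusions into both objects are morphisms.
\end{lem}
\begin{proof}
Choose open sets $x\in W\subseteq V\subseteq U$ with $V$ causally convex in $\bfM$ and $W$ causally convex in $\bfM'$. Passing to a component, we may assume that $W$ is connected. A causal curve in $\bfM$ with endpoints in $W$ lies in $V$, so it is a causal curve in $\bfM'$, and so it lies in $W$.
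\end{proof}

\begin{lem}\label{lem:glue}
Suppose that a number is assigned to each connected object, and that any two connected objects related by a morphism receive the same number. Then all these numbers are equal.
\end{lem}
\begin{proof}
Let $(\bfM_k,\phi_k)$, $k=1,2$, be connected, and let $\g_0=dt^2-d\boldsymbol{x}^2$ on $\bbR^n$. Use oriented charts to identify an open subset of each $M_k$ with a neighborhood of a point $y_k\in\bbR^n$, where $y_1\neq y_2$, so that at $y_k$ we have $\g_k=\g_0$ and $\partial_t$ is future-directed. Take cutoffs $0\leq\chi_k\leq1$ with small disjoint supports and $\chi_k=1$ near $y_k$, and set
\begin{equation}
\g=\g_0+\sum_k\chi_k(\g_k-\g_0)~,\qquad \phi=\sum_k\chi_k\phi_k~.
\end{equation}
If the supports are small enough, $\g$ is uniformly so close to $\g_0$ that it is Lorentzian, $\partial_t$ is timelike, and its cones are narrower than those of $4dt^2-d\boldsymbol{x}^2$. We obtain a connected object that agrees with $(\bfM_k,\phi_k)$ near $y_k$. By Lemma \ref{lem:local}, it receives the same number as each of the given objects.
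\end{proof}

The next statement is the core of the paper. The functionals in it are not assumed to be continuous, nor to depend regularly on $(\bfM,\phi)$.

\begin{propo}\label{propo:rigid}
For each object $(\bfM,\phi)$, let $c_{(\bfM,\phi)}:C_0^\infty(M,\bbR)\to\bbC$ be a real-linear map. Suppose that
\begin{itemize}
\item[(i)] $c_{(\bfM_2,\phi_2)}\circ f_*=c_{(\bfM_1,\phi_1)}$ for every morphism $f:(\bfM_1,\phi_1)\to(\bfM_2,\phi_2)$;
\item[(ii)] $c_{(\bfM,\phi)}(\KG h)=0$ for all $h\in C_0^\infty(M,\bbR)$.
\end{itemize}
Then there is a constant $\nu\in\bbC$ with $m^2\nu=0$ such that $c_{(\bfM,\phi)}(\varphi)=\nu\int\varphi$ for all $(\bfM,\phi)$ and $\varphi$.
\end{propo}
\begin{proof}
By (i), Lemma \ref{lem:local} and a partition of unity, the functionals are \emph{local}: if two objects agree on $U$, their functionals agree on $C_0^\infty(U,\bbR)$. Fix an object and write $c=c_{(\bfM,\phi)}$. We claim that
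\begin{equation}\label{eqn:div}
c(\dv X)=0\qquad\text{for every compactly supported vector field }X~.
\end{equation}

Given $x\in M$, solve the Cauchy problem to find $v$ with $\KG v=0$ whose gradient at $x$ is future-directed and timelike. On a small neighborhood $N$ of $x$ there is a frame of future-directed null vector fields, since $n\geq2$, and each member $\ell$ of the frame satisfies $\ell(v)>0$ on $N$. Every test function on $N$ is a difference of two non-negative ones. By a partition of unity it is therefore enough to prove \eqref{eqn:div} for $X=b\,\ell$ with $0\leq b\in C_0^\infty(N,\bbR)$.

Put $u:=Cv-\E^+(\dv X)$, with the constant $C$ so large that $\ell(u)>0$ on $\supp b$. Then
\begin{equation}\label{eqn:u}
\KG u+\dv X=0~.
\end{equation}
Let $\lambda:=b/\ell(u)\geq0$, extended by zero, and define
\begin{equation}
g'_{ab}:=g_{ab}-\lambda\,\ell_a\ell_b~.
\end{equation}
Because $\ell$ is null, $\det\g'=\det\g$ and the inverse of $\g'$ is $g^{ab}+\lambda\,\ell^a\ell^b$. The same holds with $t\lambda$ in place of $\lambda$ for $0\leq t\leq1$, so $\g'$ is Lorentzian. Because $\lambda\geq0$, its cones are narrower than those of $\g$. Thus $\g'$ defines a spacetime $\bfM'$ with the same volume form as $\bfM$, and its Klein--Gordon operator is
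\begin{equation}\label{eqn:KGprime}
\KG'w=\KG w+\dv\big(\lambda\,\ell(w)\,\ell\big)~.
\end{equation}
Choose a test function $h$ that equals $u$ near $\supp b$. Then \eqref{eqn:KGprime} gives $\KG'h=\KG h+\dv X$, and this function vanishes near $\supp b$ by \eqref{eqn:u}. The objects $(\bfM,\phi)$ and $(\bfM',\phi)$ agree on the complement of $\supp b$. Using (ii) for both of them, and locality in between, we find
\begin{equation}
c(\dv X)=c(\KG'h)=c_{(\bfM',\phi)}(\KG'h)=0~,
\end{equation}
which proves \eqref{eqn:div}.

If $M$ is connected, \eqref{eqn:div} and (F3) give $c(\varphi)=\nu_{(\bfM,\phi)}\int\varphi$ for a unique number $\nu_{(\bfM,\phi)}$. By (i) and Lemma \ref{lem:glue}, all these numbers equal one constant $\nu$. The formula extends to disconnected $M$ by applying (i) to the components. Finally, (ii) reads $m^2\nu\int h=0$ for all $h$.
\end{proof}

\section{Automorphism groups of the functors $\PS_p$, $\PA_p$ and $\QA_p$}\label{sec:aut}
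An endomorphism of $\FF$ is a natural transformation $\eta:\FF\Rightarrow\FF$. Let us first describe the expected ones. The group $G$ in \eqref{eqn:groups} consists of the constants $\mu\in\bbR^p$ with $m^2\mu=0$, so adding $\mu\in G$ maps solutions to solutions. Define
\begin{equation}\label{eqn:eta}
\big(\eta(s,\mu)\,a\big)(\phi):=s\,a(\phi+\mu)~,\qquad \mu\in G~,
\end{equation}
where $s\in\{\pm1\}$ for $\FF=\PS_p$ and $s=1$ for the two algebra functors. The shift by $\mu$ translates the variables $x_i$ of Lemma \ref{lem:functions}, so it preserves $\sigma$, the involution and the operations \eqref{eqn:products}. It is natural by \eqref{eqn:pullback}. The sign $s$ also preserves $\sigma$. Hence the $\eta(s,\mu)$ are automorphisms. They are pairwise distinct and satisfy $\eta(s,\mu)\circ\eta(s',\mu')=\eta(ss',\mu+\mu')$.

\begin{theo}\label{theo:main}
Every endomorphism of $\PS_p$, $\PA_p$ or $\QA_p$ has the form \eqref{eqn:eta}. Consequently,
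\begin{equation}
\begin{gathered}
\End(\PS_p)=\Aut(\PS_p)\simeq\bbZ_2\times G~,\\
\End(\PA_p)=\Aut(\PA_p)\simeq G~,\qquad \End(\QA_p)=\Aut(\QA_p)\simeq G~.
\end{gathered}
\end{equation}
\end{theo}
\begin{proof}
Let $\eta\in\End(\FF)$. Any $\phi\in C^\infty(M,\bbR^p)$ is a solution for the source $-\KG\phi$. We may therefore define a linear functional on $\FF(\bfM,-\KG\phi)$ by
\begin{equation}
\omega_{(\bfM,\phi)}(a):=\big(\eta_{(\bfM,-\KG\phi)}\,a\big)(\phi)~.
\end{equation}
A morphism $f:(\bfM_1,\phi_1)\to(\bfM_2,\phi_2)$ is also a morphism $(\bfM_1,-\KG\phi_1)\to(\bfM_2,-\KG\phi_2)$. Naturality of $\eta$ and \eqref{eqn:pullback} give
\begin{equation}\label{eqn:omega}
\omega_{(\bfM_2,\phi_2)}\circ\FF(f)=\omega_{(\bfM_1,\phi_1)}~.
\end{equation}
In particular, $s:=\omega_{(\bfM,\phi)}(1)$ does not depend on $(\bfM,\phi)$; for this apply Lemma \ref{lem:glue}, after restricting to a component if $M$ is disconnected. Now set
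\begin{equation}
c_{(\bfM,\phi)}(\varphi):=\omega_{(\bfM,\phi)}\big(\Phi(\varphi)\big)-s\int\ip{\varphi}{\phi}~,\qquad\varphi\in C_0^\infty(M,\bbR^p)~.
\end{equation}
Each of the $p$ components of $c$ satisfies hypothesis (i) of Proposition \ref{propo:rigid}, by \eqref{eqn:omega}. Hypothesis (ii) is the field equation: in $\FF(\bfM,-\KG\phi)$ we have
\begin{equation}
\Phi(\KG h)=\Big(\int\ip{h}{\KG\phi}\Big)\,1=\Big(\int\ip{\KG h}{\phi}\Big)\,1~,
\end{equation}
so $c_{(\bfM,\phi)}(\KG h)=0$. Hence $c_{(\bfM,\phi)}(\varphi)=\int\ip{\varphi}{\nu}$ for a fixed $\nu\in\bbC^p$ with $m^2\nu=0$, the pairing being bilinear.

Given any object $(\bfM,\bfJ)$, let $\phi$ run through $\Sol_p(\bfM,\bfJ)$. Elements of $\FF(\bfM,\bfJ)$ are determined by their values (Lemma \ref{lem:functions}), so we have shown that
\begin{equation}\label{eqn:generators}
\eta_{(\bfM,\bfJ)}(1)=s\,1~,\qquad \eta_{(\bfM,\bfJ)}\big(\Phi(\varphi)\big)=s\,\Phi(\varphi)+\Big(\int\ip{\varphi}{\nu}\Big)\,1~.
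\end{equation}
The left hand sides are real-valued functions; for $\QA_p$ this is because $\eta$ preserves the involution. Thus $s$ and $\nu$ are real. For $\PS_p$, preservation of $\sigma\neq0$ gives $s^2=1$. For $\PA_p$ and $\QA_p$, preservation of the unit gives $s=1$. By \eqref{eqn:generators}, $\eta$ agrees with $\eta(s,s\nu)$ on generators, and hence everywhere.
\end{proof}

\begin{rem}
For the pointed presymplectic spaces of \cite[Appendix B]{FS15}, endomorphisms must also fix $e$. This means $s=1$, so the group is again $G$.
\end{rem}

\begin{rem}\label{rem:dim}
The definition of $\LocSrc_p$ in \cite{FS15} leaves the dimension arbitrary, but \eqref{eqn:groups} has to be read with the convention of Section \ref{sec:prelim}. There are no morphisms between different dimensions. If all are admitted at once, $s$ and $\mu$ can be chosen separately in each, and Theorem \ref{theo:main} describes each factor of the resulting product.

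For $n=1$ the category splits into two further parts, according to whether the two orientations agree. The theorem holds on each part, as only Proposition \ref{propo:rigid} needs a different argument. On an interval $M$, (ii) says that $c_{(\bfM,\phi)}$ is integration against a solution of the ordinary differential equation $\KG u=0$. This solution is determined by its germ at any point, so locality and splicing two functions $\phi$ show that it does not depend on $\phi$. By (i) it is the restriction of a translation invariant solution on $\bbR$, and hence a constant.
\end{rem}

\section{Composition property}\label{sec:comp}
For $0<q<p$, write $\bfJ=(\bfJ^q,\bfJ^{p-q})$ for the splitting into the first $q$ and the remaining components. The following theorem combines \cite[Proposition 5.3, Theorems 6.17 and 7.15]{FS15}.

\begin{theo}
For $\FF_p=\PA_p$ and for $\FF_p=\QA_p$ there is a natural isomorphism
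\begin{equation}
\FF_q(\bfM,\bfJ^q)\otimes\FF_{p-q}(\bfM,\bfJ^{p-q})\simeq\FF_p(\bfM,\bfJ)~.
\end{equation}
By contrast, $\PS_q(\bfM,\bfJ^q)\oplus\PS_{p-q}(\bfM,\bfJ^{p-q})$ is never isomorphic to $\PS_p(\bfM,\bfJ)$.
\end{theo}
\begin{proof}
We have $\Sol_p(\bfM,\bfJ)=\Sol_q(\bfM,\bfJ^q)\times\Sol_{p-q}(\bfM,\bfJ^{p-q})$. Send $a\otimes b$ to the function $\phi\mapsto a(\phi^q)\,b(\phi^{p-q})$; this is natural by \eqref{eqn:pullback}. The variables of Lemma \ref{lem:functions} for the two submultiplets together form such a set of variables for the full multiplet, so the map is bijective. It respects \eqref{eqn:products} because $\sigma$ is block diagonal, which makes $\Pi$ the sum of two commuting operators, one for each submultiplet. For the last statement, (F2) shows that the null space of $\sigma$ is $\bbR e$, whereas the direct sum has a two-dimensional null space.
\end{proof}

\section{Dynamical locality}\label{sec:dynloc}
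We recall the definitions from \cite{BFV03,FV12a,FS15}. Let $(\h,\j)$ be a perturbation of the metric and the source, with compact support $T$, that yields another object of $\LocSrc_p$. The sets $M^\pm=M\setminus J^\mp(T)$ have inclusions $i^\pm$ into the original object and $k^\pm$ into the perturbed one, and all four images contain Cauchy surfaces. The relative Cauchy evolution is
\begin{equation}\label{eqn:rce}
\rce[\h,\j]:=\QA_p(i^-)\circ\QA_p(k^-)^{-1}\circ\QA_p(k^+)\circ\QA_p(i^+)^{-1}~.
\end{equation}
For compact $K$, let $\QA_p^\bullet(K)\subseteq\QA_p(\bfM,\bfJ)$ be the subalgebra fixed by all $\rce[\h,\j]$ with $T\subseteq K^\perp:=M\setminus J(K)$.

Let $O\subseteq M$ be non-empty, open and causally convex, with finitely many components. The kinematic algebra $\QA_p^{\mathrm{kin}}(O)$ is the image of the algebra of $O$ under the inclusion. It is generated by the $\Phi(\varphi)$ with $\supp\varphi\subseteq O$, and it consists of the pointwise polynomials in them. The dynamical algebra $\QA_p^{\mathrm{dyn}}(O)$ is generated by the $\QA_p^\bullet(K)$, where $K\subseteq O$ runs over finite unions of causally disjoint closures of Cauchy balls. Here a Cauchy ball is an open coordinate ball $B$ in a Cauchy surface, with closure inside the chart, whose Cauchy development $D(B)$ is required to be relatively compact. For small balls in spacelike Cauchy surfaces, the sets $D(B)$ are the open diamonds of \cite[Section 2.3]{FV12a}, and those with $\overline B\subseteq O$ cover $O$.

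Only two properties of \eqref{eqn:rce} will be needed.

\begin{lem}\label{lem:rce}
\begin{itemize}
\item[a)] If $\supp\varphi\cap J(T)=\emptyset$, then $\rce[\h,\j]$ fixes $\Phi(\varphi)$.
\item[b)] $\big(\rce[0,\j]\,a\big)(\phi)=a(\phi+\E\j)$ for all $a\in\QA_p(\bfM,\bfJ)$ and $\phi\in\Sol_p(\bfM,\bfJ)$.
\end{itemize}
\end{lem}
\begin{proof}
In a) we have $\supp\varphi\subseteq M^+\cap M^-$, so each factor of \eqref{eqn:rce} sends $\Phi(\varphi)$ to $\Phi(\varphi)$. For b), note that $\phi'=\phi-\E^+\j$ is a solution for the source $\bfJ+\j$. It equals $\phi$ on $M^-$ and $\phi+\E\j$ on $M^+$. Now apply \eqref{eqn:pullback} to each factor.
\end{proof}

The following is \cite[Theorem 7.19]{FS15}.

\begin{theo}
The functor $\QA_p$ is dynamically local, i.e.\ $\QA_p^{\mathrm{kin}}(O)=\QA_p^{\mathrm{dyn}}(O)$ for all $(\bfM,\bfJ)$ and all $O$ as above.
\end{theo}
\begin{proof}
A test function in $O$ is a finite sum of test functions $\varphi$, each supported in some $D(B)$ with $\overline B\subseteq O$. For these, $J(\supp\varphi)\subseteq J(\overline B)$, so $\Phi(\varphi)\in\QA_p^\bullet(\overline B)$ by Lemma \ref{lem:rce} a). This proves ``$\subseteq$''.

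Conversely, let $K\subseteq O$ be compact and $a\in\QA_p^\bullet(K)$. Write $a=Q(\Phi(\varphi_1),\dots,\Phi(\varphi_k))$ as a pointwise polynomial. After a linear change of the $\varphi_i$, we may assume that $\E\varphi_1,\dots,\E\varphi_r$ vanish on $K^\perp$ and that the remaining $\E\varphi_i$ are linearly independent there. Given a solution $\phi$, use $(*)$ to find $\j\in C_0^\infty(K^\perp,\bbR^p)$ with $\Phi(\varphi_i)(\phi+\E\j)=0$ for all $i>r$. By \eqref{eqn:shift} the first $r$ values are unchanged, and $a(\phi)=a(\phi+\E\j)$ by Lemma \ref{lem:rce} b). Hence
\begin{equation}
a=Q\big(\Phi(\varphi_1),\dots,\Phi(\varphi_r),0,\dots,0\big)~.
\end{equation}

It remains to show that $\Phi(\varphi)\in\QA_p^{\mathrm{kin}}(O)$ whenever $u=\E\varphi$ is supported in $J(K)$. We use a standard cutoff argument, cf.\ \cite[Lemma A.3]{Dim80} and \cite[Lemma 3.1]{FV12b}. The compact set $J^+(K)\cap J^-(K)$ lies in $O$; let $U$ be an open neighborhood of it with compact closure in $O$. The sets $J^\pm(K)\setminus U$ are closed and disjoint, so there is a smooth $\chi$ equal to $1$ near $J^+(K)\setminus U$ and to $0$ near $J^-(K)\setminus U$. Then
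\begin{equation}
\varphi':=-\KG(\chi u)=\KG\big((1-\chi)u\big)
\end{equation}
is supported in $U$, while $\chi u$ and $(1-\chi)u$ are supported in $J^+(\overline U)$ and $J^-(\overline U)$, respectively. By (F2), $\E\varphi'=(1-\chi)u+\chi u=u$, so $\varphi-\varphi'=\KG h$ for a test function $h$. Therefore $\Phi(\varphi)=\Phi(\varphi')-\big(\int\ip{\bfJ}{h}\big)1$ lies in $\QA_p^{\mathrm{kin}}(O)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
Up to \eqref{eqn:generators}, the proof of Theorem \ref{theo:main} uses only linearity and naturality. It therefore classifies all natural linear maps from $\PS_p$ to arbitrary functions on the solution spaces, which explains why one argument serves for all three functors. The presymplectic and algebraic structures are needed only to restrict the two constants $s$ and $\nu$ and to pass from generators to general elements.

The proof also shows where the sources enter. Without them, $\phi$ would have to solve the homogeneous equation and could not be kept fixed when $\g$ is replaced by $\g'$. This is consistent with the $O(p)$ symmetry of the homogeneous multiplet \cite{Few13}. The Kerr--Schild step, on the other hand, relies on the form of the minimally coupled operator, and we make no claim about other field equations.

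\appendix
\section{The ideal defined by admissible states}\label{app:states}
In \cite{FS15}, the ideal defining $\QA_p$ is also described as $\mathfrak J=\bigcap_\omega\ker\pi_\omega$. Here $\pi_\omega$ is the GNS representation, and $\omega$ runs over a non-empty set of states on $(S\otimes\bbC,\star)$ with $\omega(e)=\omega(e\star e)=1$. We check that $\mathfrak J$ is generated by $z=e-1$.

The element $z$ is central and self-adjoint, and $\omega(z\star z)=0$. The Cauchy--Schwarz inequality gives $\omega(a\star z)=0$ for all $a$, so $z\in\mathfrak J$. Since $\mathfrak J$ is proper, it suffices to show that $\QA_p(\bfM,\bfJ)$ is simple. In the variables of Lemma \ref{lem:functions}, \eqref{eqn:products} gives
\begin{equation}
\Phi(\j)\star a-a\star\Phi(\j)=i\sum_k\Big(\int\ip{\j}{\E\varphi_k}\Big)\frac{\partial a}{\partial x_k}~.
\end{equation}
By $(*)$, every two-sided ideal is thus closed under partial derivatives. If it is nonzero, it contains a nonzero constant.

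\begin{thebibliography}{FNW81}
\bibitem[B\"ar15]{Bar15} C.~B\"ar, ``Green-hyperbolic operators on globally hyperbolic spacetimes,'' Commun.\ Math.\ Phys.\ {\bf 333}, 1585 (2015) [arXiv:1310.0738].

\bibitem[BDS14]{BDS14} M.~Benini, C.~Dappiaggi and A.~Schenkel, ``Quantum field theory on affine bundles,'' Annales Henri Poincar\'e {\bf 15}, 171 (2014) [arXiv:1210.3457].

\bibitem[BFV03]{BFV03} R.~Brunetti, K.~Fredenhagen and R.~Verch, ``The generally covariant locality principle -- A new paradigm for local quantum physics,'' Commun.\ Math.\ Phys.\ {\bf 237}, 31 (2003) [math-ph/0112041].

\bibitem[BGP07]{BGP07} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, ``Wave equations on Lorentzian manifolds and quantization,'' European Mathematical Society, Z\"urich (2007).

\bibitem[BS05]{BS05} A.~N.~Bernal and M.~S\'anchez, ``Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes,'' Commun.\ Math.\ Phys.\ {\bf 257}, 43 (2005).

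\bibitem[BT82]{BT82} R.~Bott and L.~W.~Tu, ``Differential forms in algebraic topology,'' Springer, New York (1982).

\bibitem[CHS01]{CHS01} B.~Coll, S.~R.~Hildebrandt and J.~M.~M.~Senovilla, ``Kerr--Schild symmetries,'' Gen.\ Rel.\ Grav.\ {\bf 33}, 649 (2001) [gr-qc/0006044].

\bibitem[Dim80]{Dim80} J.~Dimock, ``Algebras of local observables on a manifold,'' Commun.\ Math.\ Phys.\ {\bf 77}, 219 (1980).

\bibitem[Few13]{Few13} C.~J.~Fewster, ``Endomorphisms and automorphisms of locally covariant quantum field theories,'' Rev.\ Math.\ Phys.\ {\bf 25}, 1350008 (2013) [arXiv:1201.3295].

\bibitem[FNW81]{FNW81} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, ``Singularity structure of the two-point function in quantum field theory in curved spacetime, II,'' Annals Phys.\ {\bf 136}, 243 (1981).

\bibitem[FS15]{FS15} C.~J.~Fewster and A.~Schenkel, ``Locally covariant quantum field theory with external sources,'' Annales Henri Poincar\'e {\bf 16}, 2303 (2015) [arXiv:1402.2436]. Statement numbers refer to the arXiv version dated July 2014.

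\bibitem[FV12a]{FV12a} C.~J.~Fewster and R.~Verch, ``Dynamical locality and covariance: What makes a physical theory the same in all spacetimes?,'' Annales Henri Poincar\'e {\bf 13}, 1613 (2012) [arXiv:1106.4785].

\bibitem[FV12b]{FV12b} C.~J.~Fewster and R.~Verch, ``Dynamical locality of the free scalar field,'' Annales Henri Poincar\'e {\bf 13}, 1675 (2012) [arXiv:1109.6732].

\bibitem[FV15]{FV15} C.~J.~Fewster and R.~Verch, ``Algebraic quantum field theory in curved spacetimes,'' in Advances in Algebraic Quantum Field Theory, Springer (2015) [arXiv:1504.00586].

\bibitem[HV16]{HV16} A.~I.~Harte and J.~Vines, ``Generating exact solutions to Einstein's equation using linearized approximations,'' Phys.\ Rev.\ D {\bf 94}, 084009 (2016) [arXiv:1608.04359].

\bibitem[HW05]{HW05} S.~Hollands and R.~M.~Wald, ``Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes,'' Rev.\ Math.\ Phys.\ {\bf 17}, 227 (2005) [gr-qc/0404074].

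\bibitem[KS65]{KS65} R.~P.~Kerr and A.~Schild, ``Some algebraically degenerate solutions of Einstein's gravitational field equations,'' Proc.\ Symp.\ Appl.\ Math.\ {\bf 17}, 199 (1965).

\bibitem[Mei71]{Mei71} G.~H.~Meisters, ``Translation-invariant linear forms and a formula for the Dirac measure,'' J.\ Functional Analysis {\bf 8}, 173 (1971).

\bibitem[ONe83]{ONe83} B.~O'Neill, ``Semi-Riemannian geometry,'' Academic Press, New York (1983).
\end{thebibliography}
\end{document}
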